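\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmn}{Theorem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\GR}{\mathscr{GR}_{V_{\F},0}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\ce}[1]{\lceil #1 \rceil}

\begin{document}

\title[Finite flat models in arbitrary rank]
{Zeta functions and dimensions of moduli spaces\\
of finite flat models in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study the moduli spaces of finite flat models of mod $p$ Galois
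representations, of any dimension, of a $p$-adic field with ramification
index $e$. Their zeta functions are of Tate type if the representation is
tame or if $e\le p-1$. For every field with $e\ge p$ this fails in general,
and every projective variety occurs in such a moduli space. We compute the
largest dimension of these spaces in every rank for all totally ramified
fields, and for the other fields outside at most four classes of $e$
modulo $p+1$.
\end{abstract}

\section*{Introduction}

Fix a prime $p>2$ and a finite extension $K/\Q_p$ with ramification index
$e$ and residue degree $n$. Write
\[
 e=(p+1)e_0+e_1,\qquad 0\le e_1\le p .
\]
Let $V_{\F}$ be a continuous representation of $G_K$ of dimension $d\ge2$
over a finite field $\F$ of characteristic $p$, and suppose that it extends
to a finite flat group scheme over $\mathcal{O}_K$ with an action of $\F$.
Such extensions are its finite flat models. Kisin \cite{Kis} showed that
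they are the rational points of a projective scheme $\GR$. By Raynaud's
theorem \cite{Ray}, this scheme has a single point when $e<p-1$.

We say that a scheme $X$ over $\F$ is \emph{of Tate type} if, after a finite
extension of $\F$, its zeta function is
\[
 Z(X;T)=\prod_{i=0}^{\dim X}(1-|\F|^iT)^{-m_i}
 \qquad (m_i\in\Z,\ m_{\dim X}>0).
\]
We denote by $D(K,d)$ the largest value of $\dim\GR$, for all $\F$ and all
$V_{\F}$ of dimension $d$. For $d=2$, Imai \cite{Ima} proved that $\GR$ is
always of Tate type, that dimension $0$ occurs for every $K$, and that
\[
 D(K,2)=
 \begin{cases}
  ne_0 & \text{if } e_1\le p-2,\\
  ne_0+1 & \text{if } e_1=p-1,\\
  ne_0+\max\{1,\fl{n/2}\} & \text{if } e_1=p.
 \end{cases}
\]
We treat the same questions for arbitrary $d$. Put
$\kappa=\fl{d^2/4}$ and $\tau=\fl{d^2/3}$.

\begin{thmn}
\begin{enumerate}
\item If $V_{\F}$ is tamely ramified, or if $e\le p-1$, then $\GR$ is of
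Tate type.
\item Let $K$ be any field with $e\ge p$. There is a $V_{\F}$ of dimension
$18$ such that $\GR$ is not of Tate type. Moreover, after a finite extension
of its base field, every reduced projective scheme over a finite field of
characteristic $p$ is a union of connected components of
$(\GR)_{\mathrm{red}}$ for some $V_{\F}$.
\item If $n=1$, then
\[
 D(K,d)=
 \begin{cases}
  \kappa(e_0-1)+\tau & \text{if } e_0\ge1 \text{ and } e_1\in\{p-3,p-2\},\\[2pt]
  \kappa\bigl\lfloor\frac{e+2}{p+1}\bigr\rfloor & \text{otherwise.}
 \end{cases}
\]
\item Let $n\ge2$. If $e_1\le p-4$, or if $e_1=p-3$ and $n\ge3$, then
\[
 D(K,d)=\kappa ne_0 .
\]
For every $e$ we have $\kappa D(K,2)\le D(K,d)\le\kappa ne/(p+1)$, and
$D(K,d)\le\kappa(ne_0+1)$ if $e_1\le p-2$.
\end{enumerate}
For all $K$ and $d$, there is also a $V_{\F}$ with $\dim\GR=0$.
\end{thmn}

Thus the first half of Imai's theorem holds in all ranks for a given field
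$K$ exactly when $e\le p-1$. The second half acquires a factor $\kappa$,
together with a correction in (3) that cannot be seen in rank two, where
$\kappa=\tau=1$. Two questions are not settled here. For $n\ge2$ and
$e_1\ge p-2$, and for $(n,e_1)=(2,p-3)$, we give only the bounds in (4). We
also do not determine the least rank in which Tate type can fail.

The closest earlier result on dimensions in higher rank is due to Caruso
\cite[Th\'eor\`eme 1]{Car}. For $n=1$ and the trivial $\phi$-module of rank
$d$, he placed the dimension between $\kappa\fl{(e-p+2)/(p+1)}$ and
$\kappa e/(p+1)+d(d-1)/2$, and he conjectured estimates of this kind in
general. The geometry in rank two was also studied by Hellmann \cite{Hel}.
Our point count uses the bijectivity of a Lang map on a pro-unipotent group,
an idea used for these spaces by Chen and Nie \cite[Lemma 2.1]{CN}. Part (2)
rests on the universality of quiver Grassmannians, for which see Reineke
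\cite{Rei}, Hille \cite{Hil} and the account in \cite{Rin}. What is new in
(2) is their realization by finite flat models.

Section 1 describes the moduli spaces by lattices and gives the examples
needed for the lower bounds. Section 2 deals with tame representations.
Their $\phi$-modules are graded, and we sort lattices by their leading
terms. This expresses the number of points through Hecke algebras and
reduces the upper bounds to combinatorial inequalities. Section 3 deals with
arbitrary representations. We bound the dimension by degenerating to the
tame case, and then construct the examples in (2). Section 4 assembles the
theorem.

\subsection*{Notation}
The residue field of $K$ is $k_K$. We enlarge $\F$ when convenient, and
assume that it contains $k_K$. The letter $q$ denotes the order of a varying
finite extension $\F_q$ of $\F$, and constants in $O(\cdot)$ do not depend on
$q$. We write $\sigma$ for the substitution $u\mapsto u^p$ in Laurent series,
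applied to each entry of a vector or a matrix, and $v_u$ for the $u$-adic
valuation. We put $\{x\}=x-\fl{x}$ and $\nu(z)=z(d-z)$. Note that
$\nu(z)\le\kappa$ for $z\in\Z$.

\section{Preliminaries}

By a \emph{$\phi$-module} we mean a family $M=(M_i)_{i\in\Z/n}$ of
$d$-dimensional vector spaces over $\F((u))$, with $\sigma$-semilinear maps
$\phi\colon M_{i-1}\to M_i$ that carry bases to bases. For an
$\F[[u]]$-lattice $L\subset M_{i-1}$, let $\phi^*L$ be the lattice spanned by
$\phi(L)$. A \emph{model} of $M$ is a family of lattices $L_i\subset M_i$
such that
\[
 u^eL_i\subset\phi^*L_{i-1}\subset L_i\qquad(i\in\Z/n).
\]
Models with coefficients in $\F$-algebras are defined in the same way, and
are represented by a projective scheme $\X(M)$.

Let $K_\infty$ be obtained by adjoining to $K$ a compatible system of
$p$-power roots of a uniformizer. The field of norms identifies
$G_{K_\infty}$ with $G_{k_K((u))}$, compatibly with wild inertia. There is an
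equivalence $M\mapsto\V(M)$ from $\phi$-modules to $\F$-representations of
this group, for which $\bigoplus_iM_i$ is the space of invariants of
$k_K((u))^{\mathrm{sep}}\otimes_{\F_p}\V(M)$. We use the following results of
Kisin \cite[\S1.1 and \S2.1]{Kis}.

\begin{prop}\label{kisin}
If $\V(M)\cong V_{\F}(-1)|_{G_{K_\infty}}$, then $\GR=\X(M)$. Every
$\phi$-module that has a model arises in this way from a representation
$V_{\F}$ that has a finite flat model.
\end{prop}

A lattice $L'$ has \emph{position} $X\in\Z^d$ relative to a lattice $L$ if
$L$ has a basis $(f_j)$ such that $(u^{X_j}f_j)$ is a basis of $L'$. The
position is unique up to permutation. We put
\[
 \|L,L'\|=\|X\|=\sum_{j<k}|X_j-X_k|
 =\sum_{l\in\Z}\nu\bigl(\#\{j\mid X_j<l\}\bigr).
\]
Over $\F_q$, the number of lattices in position $X$ relative to a given one
is a monic polynomial in $q$ of degree $\|X\|$.

\begin{lem}\label{hall}
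Let $L'$ have position $Y$ relative to $\Lambda$. The number of lattices $L$
over $\F_q$ such that $L$ has position $X$ relative to $\Lambda$, and $L'$ has
position $\mu$ relative to $L$, is a polynomial in $q$ of degree at most
$\frac12(\|X\|+\|\mu\|-\|Y\|)$. In particular, $\|\cdot,\cdot\|$ satisfies
the triangle inequality.
\end{lem}

\begin{proof}
After scaling, $X$, $\mu$ and $Y$ are partitions. We are then counting the
submodules of $\Lambda/L'$ of type $\mu$ and cotype $X$. By Hall's theorem
\cite[II, (4.3)]{Mac}, their number is a polynomial of degree at most
$\mathbf{n}(Y)-\mathbf{n}(X)-\mathbf{n}(\mu)$, where
$\mathbf{n}(\lambda)=\sum_j(j-1)\lambda_j$. Now use
$\|\lambda\|=(d-1)|\lambda|-2\mathbf{n}(\lambda)$.
\end{proof}

Hall's theorem also shows that, for a matrix over $\F$ with eigenvalues in
$\F$, the number of stable flags of a given type over $\F_q$ is a polynomial
in $q$.

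By the Lang--Weil estimates, the dimension of a non-empty scheme $X$ of finite
type over $\F$ is the least $a$ with $|X(\F_q)|=O(q^a)$. All dimensions below
are estimated in this way.

\begin{lem}\label{rational}
If $X\ne\emptyset$ and $|X(\F_q)|$ is a rational function of $q$ for all large
$q$, then $X$ is of Tate type.
\end{lem}

\begin{proof}
A rational function that is integral at infinitely many integers is a
polynomial, say $\sum m_iq^i$. Since the zeta function is rational, the number
of points over the extension of degree $r$ is $\sum_\omega n_\omega\omega^r$,
with integers $n_\omega$ and distinct non-zero complex numbers $\omega$. The
sequences $(\omega^r)_{r\gg0}$ are linearly independent. Hence the $m_i$ are
integers and the polynomial gives the count for all $q$. By Lang--Weil, it has
degree $\dim X$ and positive leading coefficient.
\end{proof}

\begin{lem}\label{maxmin}
Any two models $L,L'$ of $M$ satisfy $u^{\fl{e/(p-1)}}L_i\subset L'_i$. If $M$
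has a model, it has a largest and a smallest one. These are compatible with
direct sums and with finite extensions of $\F$.
\end{lem}

\begin{proof}
Let $r$ be the least integer such that $u^rL_i\subset L_i'$ for all $i$. Then
\[
 \phi^*L_{i-1}\subset L_i\subset u^{-r}L'_i\subset u^{-r-e}\phi^*L'_{i-1}.
\]
Since $\phi^*$ multiplies positions by $p$, we get $pr\le r+e$. Sums and
intersections of models are models, so the largest and the smallest model
exist. Over a finite extension they are Galois stable, and so descend.
Finally, the projection of a model to a direct summand of $M$ is a model, and
so is its intersection with that summand.
\end{proof}

\begin{prop}\label{lower}
\begin{enumerate}
\item We have $D(K,d)\ge\kappa D(K,2)$.
\item If $n=1$, $e_0\ge1$ and $e_1\ge p-3$, then
$D(K,d)\ge\kappa(e_0-1)+\tau$.
\item There is a $V_{\F}$ of dimension $d$ with $\dim\GR=0$.
\end{enumerate}
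\end{prop}

\begin{proof}
(1) We use block versions of the split examples in \cite{Ima}. Let
$\phi\colon M_{i-1}\to M_i$ be $\mathrm{diag}(u^{a_i},u^{b_i})\sigma$, with
blocks of sizes $\fl{d/2}$ and $\ce{d/2}$, where $a_i,b_i\ge0$ and
$a_i+b_i\le e$. The lattices spanned by the columns of
$\left(\begin{smallmatrix}1&v_i\\0&1\end{smallmatrix}\right)$ form a model
whenever all the matrices $u^{a_i}\sigma(v_{i-1})-u^{b_i}v_i$ are integral.
Each $v_i$ has $\kappa$ entries, and its polar part is determined by the
lattice.

Given integers $r_i\ge0$ with $pr_{i-1}+r_i\le e$, take $a_i=pr_{i-1}$ and
$b_i=r_i$. Any $v_i$ with poles of order at most $r_i$ are allowed, which gives
$q^{\kappa\sum r_i}$ models. We can always take $r_i=e_0$. If $e_1=p$, we can
raise $\fl{n/2}$ non-adjacent terms to $e_0+1$.

If $e_1\ge p-1$, we may instead take $a_i=pe_0+p-1$ and $b_i=e_0$. We then
allow poles of order $e_0+1$, provided that the coefficient of $u^{-e_0-1}$ in
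$v_i$ is independent of $i$. This gives $q^{\kappa(ne_0+1)}$ models.

(2) Take $M=\F((u))^d$ and $\phi=u^{e_0-1}\sigma$. Write $d=d_1+d_2+d_3$ with
parts as equal as possible. Choose $X$ with entries in $[0,e_0+1]$ such that
$\#\{j\mid X_j<l\}$ equals $d_1$ for $l=1$, equals $\fl{d/2}$ for
$2\le l\le e_0$, and equals $d-d_3$ for $l=e_0+1$. For
$g\in GL_d(\F_q[[u]])$, put $h=g^{-1}\sigma(g)$. The lattice
$g\,\mathrm{diag}(u^{X_j})\F_q[[u]]^d$ is a model if and only if
\[
 v_u(h_{kj})\ge X_k-pX_j-e_0+1,\qquad
 v_u((h^{-1})_{kj})\ge pX_k-X_j-e+e_0-1
\]
for all $j,k$. We have $e\ge(p+1)(e_0+1)-4$. So both right sides are at most
$2$, they are at most $0$ if $j=k$, and they can equal $2$ only if
$(X_k,X_j)=(e_0+1,0)$.

Write $g=g_0(1+ug_1+\cdots)$ with constant matrices $g_0,g_1$. Then
$h^{\pm1}\equiv1\mp ug_1\pmod{u^2}$, so it suffices that $d_1d_3$ specified
entries of $g_1$ vanish. Hence a proportion at least $q^{-d_1d_3}$ of the
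lattices in position $X$ are models. Finally,
\[
 \|X\|-d_1d_3=\kappa(e_0-1)+d_1d_2+d_2d_3+d_1d_3=\kappa(e_0-1)+\tau .
\]

(3) By \cite[\S1]{Ima}, there is a $\phi$-module of rank two with exactly one
model over every $\F_q$. Take the direct sum of $\fl{d/2}$ copies of it and,
for odd $d$, of a $\phi$-module of rank one that has a model. By Lemma
\ref{maxmin}, the number of models is bounded independently of $q$.
\end{proof}

\section{The case where $V_{\F}$ is tamely ramified}

In this section $M$ is a $\phi$-module that has a model, and $\V(M)$ is tamely
ramified. We prove the following.

\begin{prop}\label{tame}
\begin{enumerate}
\item The scheme $\X(M)$ is of Tate type.
\item Let $n=1$. Suppose that $e\le(p+1)(m+1)-5+2\epsilon$, where $m\ge1$ is
an integer and $\epsilon\in\{0,1\}$. Then
$\dim\X(M)\le\kappa m+\epsilon(\tau-\kappa)$.
\item Let $n\ge2$. Then $\dim\X(M)$ is at most
\begin{enumerate}
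\item $\kappa ne/(p+1)$ in all cases;
\item $\kappa ne_0$ if $(n-1)(p-2-e_1)\ge2$;
\item $\kappa(ne_0+1)$ if $e_1\le p-2$.
\end{enumerate}
\end{enumerate}
\end{prop}

We begin by grading $M$. The representation $\V(M)$ becomes trivial over a
Galois extension $k'((\varpi))$ of $k_K((u))$, where $\varpi^N=u$ and
$p\nmid N$. The Galois group preserves each space $k'\varpi^a$, to which we
give degree $a/N$. Taking invariants, we see that $M_i$ consists of the series
$\sum_{t\gg-\infty}m_t$ with $m_t$ in finite-dimensional $\F$-spaces
$M_{i,t}$, for $t\in\frac1N\Z$. Multiplication by $u$ adds $1$ to degrees, and
$\phi$ multiplies degrees by $p$. Since $\phi$ carries a homogeneous basis to
a homogeneous basis, and $p$ is invertible on $\frac1N\Z/\Z$, the map
$\phi\colon M_{i-1,t}\to M_{i,pt}$ is bijective.

A lattice is \emph{graded} if it has a homogeneous basis. The multiset
$x=(x_1,\dots,x_d)$ of the degrees of such a basis is its \emph{type}.
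Identify $M_{i,t}$ with $M_{i,t+1}$ by $u$. A graded lattice of a given type is
then the same as a flag of a prescribed type in $M_{i,t}$ for each class
$t\in\frac1N\Z/\Z$. In particular, two graded lattices have bases $(f_j)$ and
$(u^{a_j}f_j)$ with all $f_j$ homogeneous.

Let $P_i$ be the group of automorphisms of $M_i$ of the form
$1+(\text{terms of positive degree})$. Transport by $\phi$ gives homomorphisms
$\phi\colon P_{i-1}\to P_i$, which multiply degrees by $p$. For a lattice $L$,
let $\gr L$ be the graded lattice spanned by the lowest-degree terms of the
elements of $L$. Lifting a homogeneous basis of $\gr L$ gives a basis of $L$.
So the lattices with $\gr L=\bar L$ form the orbit $P_i\bar L$, and
$\gr\phi^*L=\phi^*\gr L$. The type of $L$ is by definition that of $\gr L$. If
$L$ has type $x$, then $\phi^*L$ has type $px$.

If $(L_i)$ is a model, so is $(\gr L_i)$. Its types $x^{(i)}$ therefore
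satisfy
\[
 \min x^{(i)}\le p\min x^{(i-1)},\qquad p\max x^{(i-1)}\le\max x^{(i)}+e .
\]
Hence all their entries lie in $[0,e/(p-1)]$, and only finitely many types
occur.

For graded lattices $\bar L'\subset M_{i-1}$ and $\bar L\subset M_i$ over
$\F_q$, put
\[
 \mathcal N_i(\bar L',\bar L)=
 \#\{L\mid \gr L=\bar L,\ u^eL\subset\phi^*\bar L'\subset L\}.
\]

\begin{lem}\label{trace}
We have
$|\X(M)(\F_q)|=\sum_{(\bar L_i)}\prod_i\mathcal N_i(\bar L_{i-1},\bar L_i)$,
where the sum is over families of graded lattices.
\end{lem}

\begin{proof}
Fix $(\bar L_i)$. For $g_i\in P_i$, put $h_i=\phi(g_{i-1})^{-1}g_i$. The family
$(g_i\bar L_i)$ is a model if and only if
$u^eh_i\bar L_i\subset\phi^*\bar L_{i-1}\subset h_i\bar L_i$ for all $i$.

Consider the map $(g_i)\mapsto(h_i)$ on a finite quotient of $\prod P_i$
obtained by discarding terms of large degree. If $(g_i)$ and $(g_i')$ have the
same image, then $\gamma_i=g_i'g_i^{-1}$ satisfies
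$\gamma_i=\phi(\gamma_{i-1})$. As $\phi$ raises positive degrees, all
$\gamma_i$ are trivial. So the map is bijective on each such quotient, and it
preserves Haar measure. Divide the measures of the two corresponding sets by
the measure of the stabilizer of $(\bar L_i)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tame}(1)]
Group the terms in Lemma \ref{trace} by the types of the $\bar L_i$ and by the
relative positions of the flags of $\phi^*\bar L_{i-1}$ and $\bar L_i$. Only
finitely many groups contribute. By Lemma \ref{rational}, it suffices to show
that in each group both the factors $\mathcal N_i$ and the number of terms are
rational functions of $q$, for large $q$.

Choose a homogeneous basis adapted to $\bar L_i$ and $\phi^*\bar L_{i-1}$. In
the group of automorphisms of degree $0$, choose a Borel subgroup $B$ that
contains the diagonal torus and fixes $\bar L_i$. Then $I=BP_i$ is an Iwahori
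subgroup of $GL(M_i)$, and $P_i\bar L_i=I\bar L_i$. So $\mathcal N_i$ counts
the points of an $I$-orbit that have prescribed positions relative to a
diagonal lattice. This number is a sum of structure constants of the
Iwahori--Hecke algebra, divided by the number of complete flags in $\F_q^d$.
These constants are polynomials in $q$ \cite{IM}.

The number of terms is a product over the orbits of $(i,t)\mapsto(i+1,pt)$ on
$\Z/n\times(\frac1N\Z/\Z)$. Along an orbit of length $r$, use $\phi$ to
identify the spaces $M_{i,t}$ with a single space $W$. Going once around the
orbit gives an automorphism $\gamma$ of $W$. We enlarge $\F$ so that it
contains the eigenvalues of all these automorphisms. The factor of the orbit
counts the flags $F_1,\dots,F_r$ in $W\otimes\F_q$ with prescribed relative
positions of $(F_1,F_2),\dots,(F_r,\gamma F_1)$.

This count is a trace $\tr(\gamma h)$ on the space of functions on complete
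flags. Here $h$ is the specialization of an element of the generic Hecke
algebra $\mathcal H$ of the symmetric group over $\Q(q)$. The algebra
$\mathcal H$ is split semisimple. The traces of its parabolic idempotents
$\varepsilon_\mu$ on its simple modules are the Kostka numbers, by Young's rule
(see \cite{GP}). The Kostka matrix is invertible, so $h$ is a linear
combination of the $\varepsilon_\mu$ modulo commutators. Commutators do not
contribute to the trace, because $\gamma$ commutes with the Hecke operators.
Finally, $\tr(\gamma\varepsilon_\mu)$ is the number of $\gamma$-stable flags of
type $\mu$, which is a polynomial in $q$.
\end{proof}

We next take $n=1$ and drop the index $i$. For real numbers $x\le x'$, put
\[
 \Psi(x,x')=\fl{x'-x}-\max\{0,\ \ce{x'-px}-1,\ \ce{px'-x-e}-1\}.
\]

\begin{lem}\label{pairs}
Let $n=1$. The number of models of type $x_1\le\dots\le x_d$ is $O(q^a)$, where
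$a=\sum_{j<k}\Psi(x_j,x_k)$.
\end{lem}

\begin{proof}
Let $\bar L$ be graded of this type, with $\mathcal N(\bar L,\bar L)\neq0$.
Choose bases $(f_j)$ of $\bar L$ and $(u^{a_j}f_j)$ of $\phi^*\bar L$, with
$f_j$ homogeneous of degree $x_j$. Then $0\le a_j\le e$, and the numbers
$y_j=x_j+a_j$ are a permutation of the $px_j$.

Suppose that $h,h'\in P$ are distinct solutions of
$u^eh\bar L\subset\phi^*\bar L\subset h\bar L$. Then $h-h'$ maps $u^e\bar L$
into $\phi^*\bar L$, and $h'^{-1}-h^{-1}$ maps $\phi^*\bar L$ into $\bar L$.
These two endomorphisms have the same lowest-degree term. Since the lattices
are graded, that term has both properties.

The elementary endomorphism $f_j\mapsto u^{-r}f_k$ has degree $x_k-x_j-r$. It
has both properties if and only if $r\le\min\{a_j,e-a_k\}$, and it preserves
$\bar L$ if and only if $r\le0$. Choose $h$ one degree at a time, and divide by
the stabilizer of $\bar L$. This gives
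\[
 \log_q\mathcal N(\bar L,\bar L)\le
 \sum_{x_j<x_k}\min\{a_j,\ e-a_k,\ \ce{x_k-x_j}-1\}.
\]
The number of graded lattices of type $x$ is $O(q^b)$, where $b$ is the number
of pairs $(j,k)$ with $x_k-x_j\in\Z_{>0}$. Adding $b$ to the right side gives
\[
 \sum_{j<k}\fl{x_k-x_j}-\sum_{r\ge1}|A_r\cup B_r|,
\]
where
\[
 A_r=\{(j,k)\mid x_k-y_j>r\},\qquad B_r=\{(j,k)\mid y_k-x_j-e>r\}.
\]

We claim that $|A_r\cup B_r|$ does not increase if we rearrange $y$ so that
$y_j=px_j$. Call the set of $k$ belonging to a fixed $j$ a row. Rearranging $y$
permutes the row lengths of $A_r$ and preserves those of $B_r$. The number
$|A_r\cap B_r|$ is at most the sum, over $j$, of the smaller of the two row
lengths. This sum is largest when both sequences of lengths are non-increasing,
as they are for $y_j=px_j$. In that case all rows are final segments of
$\{1,\dots,d\}$, so $|A_r\cap B_r|$ equals the sum. This proves the claim.

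After the rearrangement, the displayed quantity is at most
$\sum_{j<k}\Psi(x_j,x_k)$. We conclude by Lemma \ref{trace}.
\end{proof}

We bound $\Psi$ by a distance on a circle. Sums of such distances are then
estimated in the classical way, by cutting the circle along diameters.

\begin{proof}[Proof of Proposition \ref{tame}(2)]
Put $c=m-2+\epsilon$. For $x\le x'$, set
\[
 \xi=x-\frac{c}{p-1},\quad \xi'=x'-\frac c{p-1},\quad
 X=\fl{\xi},\quad X'=\fl{\xi'},\quad \Delta=X'-X .
\]
Clearly $\Psi=\Psi(x,x')\le\Delta$. We claim that
\begin{equation}\label{circle}
 \Psi\le
 \begin{cases}
  2m-\Delta+\epsilon&\text{if } X\le0 \text{ and } X'>m,\\
  2m-\Delta&\text{otherwise.}
 \end{cases}
\end{equation}
Write $s=-X$ and $t=X'-m$, so that $2m-\Delta=m-s-t$. The claim is clear if
$\Delta\le m$, so assume that $s+t\ge1$. With $\delta=x'-x$, the definition of
$\Psi$ gives
\begin{equation}\label{two}
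 \Psi\le1+(p-1)x-\{\delta\},\qquad \Psi\le1+e-(p-1)x'-\{\delta\}.
\end{equation}

Suppose that $s\ge t$, so that $s\ge1$. Since $\xi<1-s$, the first inequality
in \eqref{two} gives
\[
 \Psi\le c-(p-1)(s-1)\le m+\epsilon-2s .
\]
This is at most $m+\epsilon-s-t$, and it is at most $m-s-t$ if $t\le0$. So
\eqref{circle} holds.

Suppose that $s<t$, so that $t\ge1$. The second inequality in \eqref{two} and
the assumption on $e$ give
\[
 \Psi\le m+\epsilon-(p-1)(t-1)-(p-1)\{\xi'\}-\{\delta\}\le m+\epsilon+2-2t .
\]
If $s<0$, then $t\ge1-s\ge s+3$, so $\Psi\le m-s-t$. Now let $s\ge0$. If $\xi$
and $\xi'$ are not both integers, the last displayed inequality is strict, so
$\Psi\le m+\epsilon+1-2t\le m+\epsilon-s-t$. If both are integers, then
$\delta=m+s+t$. Adding the two inequalities in \eqref{two} gives
\[
 2\Psi\le2+e-(p-1)(m+s+t)\le2(m+\epsilon-s-t)+1 .
\]
Since $\Psi$ is an integer, this finishes the proof of \eqref{circle}.

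For $1\le l\le m$, put $C_l=\{l,\dots,l+m-1\}+2m\Z$, and consider the partition
of $\Z$ into $C_l$ and its complement. The number of these partitions that
separate $X$ from $X'$ is the distance between $X$ and $X'$ in the cycle
$\Z/2m$. It is at least $\min\{\Delta,2m-\Delta\}$.

If $\epsilon=1$, refine the first partition by splitting the complement of
$C_1$ into its positive and non-positive parts. The refined partition newly
separates every pair with $X\le0$, $X'>m$ and $\Delta\le2m$. For $\Delta>2m$,
we have $\Psi\le0$ by \eqref{circle}. So in every case, $\Psi(x,x')$ is at most
the number of our $m$ partitions that separate $X$ from $X'$.

Among $d$ points, a partition into two parts separates at most $\kappa$ pairs,
and a partition into three parts separates at most $\tau$ pairs. Hence
$\sum_{j<k}\Psi(x_j,x_k)\le\kappa m+\epsilon(\tau-\kappa)$, and Lemma
\ref{pairs} applies.
\end{proof}

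For $n\ge2$, we choose the lattices of a model one after another. For a type
$x$, real numbers $t,\theta$ and an integer $R\ge0$, put
\begin{gather*}
 Q_x(t)=\nu\bigl(\#\{j\mid x_j<t\}\bigr),\\
 G(x)=\min_\theta\sum_{l\in\Z}Q_x(\theta+l),\qquad
 E^R(x)=\min_\theta\sum_{l\in\Z\setminus[1,R]}Q_x(\theta+l).
\end{gather*}
We abbreviate $E=E^{e_0}$ and $E'=E^{e_0+1}$. Since $0\le Q_x\le\kappa$, we have
\begin{equation}\label{GE}
 G\le\kappa e_0+E,\qquad E'\le E\le E'+\kappa .
\end{equation}
Let $\Lambda_\theta\subset M_i$ be the lattice of series with all degrees at
least $\theta$. It is stable under $P_i$. A lattice of type $x$ therefore has
position $X=(\fl{x_j-\theta})_j$ relative to $\Lambda_\theta$, and
$\|X\|=\sum_lQ_x(\theta+l)$. In particular, there are $O(q^{G(x)})$ lattices of
type $x$.

\begin{lem}\label{step}
Fix a lattice in $M_{i-1}$ of type $x'$, and let $L'$ be its image under
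$\phi^*$. The number of lattices $L$ of type $x$ with $u^eL\subset L'\subset L$
is $O(q^S)$, where $S$ is either of the numbers
\begin{gather}
 \tfrac12\bigl(G(x)+\kappa e-pG(x')\bigr),\label{S1}\\
 \kappa e_0+E(x)-\tfrac12\bigl((p-e_1)E(x')+e_1E'(x')\bigr).\label{S2}
\end{gather}
\end{lem}

\begin{proof}
For a given $\theta$, put $\Lambda=\Lambda_\theta$, and let $X$ and $Y$ be the
positions of $L$ and $L'$ relative to $\Lambda$. Then
\[
 \|Y\|=\sum_{t\in\Z}Q_{x'}\Bigl(\frac{\theta+t}p\Bigr).
\]
The position of $L'$ relative to $L$ has entries in $[0,e]$, so it takes
finitely many values. By Lemma \ref{hall}, it suffices to bound
$\frac12(\|X\|+\|L,L'\|-\|Y\|)$.

Splitting the sum for $\|Y\|$ by the class of $t$ modulo $p$ gives
$\|Y\|\ge pG(x')$. Also $\|L,L'\|\le\kappa e$. Choosing $\theta$ with
$\|X\|=G(x)$ proves the bound \eqref{S1}.

For \eqref{S2}, put $R=e_0$ and choose $\theta$ attaining the minimum $E(x)$.
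We can arrange that
\begin{equation}\label{median}
 \#\{j\mid X_j<0\}\le d/2,\qquad \#\{j\mid X_j>R\}\le d/2 .
\end{equation}
Indeed, if the first condition fails, then $Q_x(\theta+R)\le Q_x(\theta)$. So
$\theta-1$ also attains the minimum, and it satisfies the second condition. We
repeat this until the first condition holds. The other case is symmetric.

Consider the lattice
\[
 L''=(L'+u^R\Lambda)\cap u^{R-e}L' .
\]
In a basis adapted to $\Lambda$ and $L'$, it has exponents
$\max\{\min\{Y_j,R\},\,Y_j-e+R\}$. Hence
\[
 \|L'',L'\|=\sum_{R<t\le e}Q_{x'}\Bigl(\frac{\theta+t}p\Bigr).
\]
From $u^eL\subset L'\subset L$ we obtain
\[
 u^R(L\cap\Lambda)\subset L''\subset L+u^R\Lambda .
\]
Thus $(L+L'')/L$ is a submodule of $(L+u^R\Lambda)/L$, and
$L/(L\cap u^{-R}L'')$ is a quotient of $L/(L\cap\Lambda)$. Let $Z$ be the
position of $L''$ relative to $L$. Comparing elementary divisors gives, for
$r\ge1$,
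\begin{align*}
 \#\{j\mid Z_j\le-r\}&\le\#\{j\mid X_j\ge R+r\},\\
 \#\{j\mid Z_j\ge R+r\}&\le\#\{j\mid X_j\le-r\}.
\end{align*}
By \eqref{median}, all these numbers lie in $[0,d/2]$, where $\nu$ is
increasing. It follows that $\|Z\|\le\kappa R+E(x)$. We also have
$\|X\|\le\kappa R+E(x)$. The triangle inequality now gives
\[
 \tfrac12\bigl(\|X\|+\|L,L'\|-\|Y\|\bigr)\le
 \kappa R+E(x)-\frac12\sum_{t\in\Z\setminus(R,e]}
 Q_{x'}\Bigl(\frac{\theta+t}p\Bigr).
\]
The interval $(R,e]$ contains $pe_0+e_1$ integers. So $p-e_1$ classes modulo $p$
meet it in $e_0$ consecutive members, and each of these classes contributes at
least $E(x')$ to the last sum. The other $e_1$ classes meet it in $e_0+1$
consecutive members, and each contributes at least $E'(x')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tame}(3)]
Fix the types $x^{(i)}$, and write $G_i$, $E_i$, $E_i'$ for their invariants.
Choose an index $i_0$. We pick $L_{i_0}$ arbitrarily of its type, then pick
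$L_{i_0+1},\dots,L_{i_0+n-1}$ in turn, and ignore the last condition. The
number of models of these types is thus $O(q^a)$ with
\begin{equation}\label{cut}
 a=G_{i_0}+\sum_{i\ne i_0}S_i .
\end{equation}
Here $S_i$ may be $G_i$, or either bound of Lemma \ref{step} for
$(x',x)=(x^{(i-1)},x^{(i)})$, or any convex combination of these.

For (a), put $\lambda=2n/((n-1)(p+1))$, which is at most $1$. Let $S_i$ be
$\lambda$ times \eqref{S1} plus $(1-\lambda)G_i$. The average of \eqref{cut}
over all $i_0$ is
\[
 \sum_i\Bigl(\frac{G_i+\kappa e-pG_{i-1}}{p+1}+\frac{p-1}{p+1}G_i\Bigr)
 =\frac{\kappa ne}{p+1}.
\]

For (b) and (c), use \eqref{S2}, and choose $i_0$ so that $E_{i_0-1}$ is the
smallest of the $E_i$. By \eqref{GE},
\[
 a\le\kappa ne_0+E_{i_0-1}
 -\frac12\sum_{i\ne i_0-1}\bigl((p-2-e_1)E_i+e_1E_i'\bigr).
\]
If $(n-1)(p-2-e_1)\ge2$, the subtracted term is at least $E_{i_0-1}$. This
proves (b).

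If $e_1\le p-2$, then by \eqref{GE} each summand is at least $(p-2)E_i'$, and
$E_i'\ge\max\{0,E_{i_0-1}-\kappa\}$. This proves (c) when $(n-1)(p-2)\ge2$. In
the only other case, $n=2$ and $p=3$, statement (c) follows from (a).
\end{proof}

\section{The case where $V_{\F}$ may be wildly ramified}

Wild ramification cannot enlarge the dimension, and it does not affect the type
of the zeta function if $e\le p-1$.

\begin{prop}\label{wild}
Let $M$ be a $\phi$-module that has a model.
\begin{enumerate}
\item The bounds in Proposition \ref{tame}(2) and (3) hold for $M$.
\item If $e\le p-1$, then $\X(M)$ is of Tate type.
\end{enumerate}
\end{prop}

\begin{proof}
(1) In bases adapted to a composition series of $M$, the matrices of $\phi$ are
block upper triangular. Conjugate them by a block scalar matrix whose entries
are suitable powers of a parameter $z$. This gives a family $M(z)$ over the
affine line, with $M(z)\cong M$ for $z\ne0$ and with $M(0)$ semisimple.

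The matrices of the family and their inverses have poles of bounded order in
$u$. The argument of Lemma \ref{maxmin}, applied to a model and the standard
lattices, shows that all models of all $M(z)$ lie between two fixed families of
lattices. Being a model is a closed condition. So the $\X(M(z))$ are the fibres
of a projective morphism, and upper semicontinuity gives
$\dim\X(M)\le\dim\X(M(0))$. Wild inertia is a normal pro-$p$ subgroup, so it
acts trivially on the semisimple representation $\V(M(0))$. Thus Proposition
\ref{tame} applies to $M(0)$.

(2) For $e<p-1$ there is only one model, by Lemma \ref{maxmin}. Let $e=p-1$,
and let $\Lambda\subset\Lambda'$ be the smallest and the largest model. The
quotients $W_i=\Lambda_i'/\Lambda_i$ are killed by $u$, and $\phi$ induces
linear maps $W_{i-1}\to W_i$. These maps are injective. Indeed, if
$\phi(x)\in\Lambda_i$, then $u^{p-1}\phi(x)\in\phi^*\Lambda_{i-1}$, which forces
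$x\in\Lambda_{i-1}$. As the index is cyclic, they are bijective.

A model gives subspaces $U_i\subset W_i$ with $\phi(U_{i-1})=U_i$. Conversely,
the preimages $L_i$ of such subspaces satisfy $L_i=\Lambda_i+\phi^*L_{i-1}$.
Hence $u^eL_i\subset\phi^*L_{i-1}$, and they form a model. So the models over
$\F_q$ correspond to the $\phi^n$-stable subspaces of $W_0\otimes\F_q$. Their
number is a polynomial in $q$ once $\F$ contains the eigenvalues of $\phi^n$.
Now apply Lemma \ref{rational}.
\end{proof}

Let $W$ be a finite-dimensional $\F$-vector space and let
$\alpha,\beta\in GL(W)$. We denote by $\mathscr P(\alpha,\beta)$ the projective
scheme of pairs of subspaces $U\subset U'\subset W$ such that $U'$ is
$\alpha$-stable and $U$ is $\beta$-stable.

\begin{prop}\label{realize}
If $e\ge p$, there are a $\phi$-module $M$ of rank $3\dim W$ that has a model,
and a surjective closed immersion $\mathscr P(\alpha,\beta)\to\X(M)$.
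\end{prop}

\begin{proof}
Put $(\alpha_0,\beta_0)=(\alpha,\beta)$, and $\alpha_i=\beta_i=1$ for $i\ne0$.
Let $M_i=W((u))^3$, and let $\phi\colon M_{i-1}\to M_i$ be $A_i\sigma$, where
\[
 A_i=\begin{pmatrix}\alpha_i&u&0\\0&u&1\\0&0&u^{e-p+1}\beta_i\end{pmatrix}.
\]
Define $\F$-linear maps $\psi_r\colon M_i\to M_{i-1}$, for $0\le r<p$, by
$u^ex=\sum_ru^r\phi(\psi_rx)$. A family of lattices is a model if and only if it
is stable under $\phi$ and all the $\psi_r$. For $x=(x_1,x_2,x_3)$, inverting
$A_i$ gives
\begin{equation}\label{psi}
 \sum_ru^r\sigma(\psi_rx)=
 \begin{pmatrix}
  \alpha_i^{-1}\bigl(u^e(x_1-x_2)+u^{p-1}\beta_i^{-1}x_3\bigr)\\
  u^{e-1}x_2-u^{p-2}\beta_i^{-1}x_3\\
  u^{p-1}\beta_i^{-1}x_3
 \end{pmatrix}.
\end{equation}
It follows that
\[
 \Lambda_i'=W[[u]]^3,\qquad \Lambda_i=uW[[u]]\oplus W[[u]]\oplus uW[[u]]
\]
are models. We show that they are the largest and the smallest model, over
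every finite extension of $\F$.

Let $L$ be a model. Let $m_j$ be the least valuation of a $j$-th coordinate of
an element of any $L_i$. The second coordinate of $\phi(x)$ is
$u\sigma(x_2)+\sigma(x_3)$. Its two summands involve different exponents modulo
$p$, so $m_2\le\min\{1+pm_2,\,pm_3\}$. As $p>2$, this gives $m_2\ge0$ and then
$m_3\ge0$. If $m_1<0$, the first coordinate of $\phi(x)$ gives $m_1\le pm_1$,
which is absurd. Thus $L\subset\Lambda'$.

Next suppose that $L\subset\Lambda$. We prove in three steps that $L=\Lambda$.

First, the third coordinates of the elements of $L_i$ form a lattice $N_i$, and
$u^{p-1}N_i$ lies in the span of $\beta_i\sigma(N_{i-1})$. If $r$ is least such
that $u^rW[[u]]\subset N_i$ for all $i$, this gives $pr\le r+p-1$. So
$N_i=uW[[u]]$.

Second, for any $i$ and $w\in W$, there is thus an $x\in L_i$ with $x_3=uw$. By
\eqref{psi}, the element $\psi_0x$ has third coordinate $u\beta_i^{-1}w$, and its
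second coordinate is divisible by $u$. Since $i$ and $w$ are arbitrary, we may
therefore choose $x$ with $x_2(0)=0$. As $e\ge p$, the element $\psi_{p-1}x$ then
has third coordinate $0$ and second coordinate congruent to $-\beta_i^{-1}w$
modulo $u$. By Nakayama's lemma, the elements of $L_i$ with third coordinate $0$
take every second coordinate in $W[[u]]$.

Third, for $w\in W$ take $z=(z_1,w,0)\in L_{i-1}$ and $z'=(z_1',w,0)\in L_i$. Both
$z_1$ and $z_1'$ are divisible by $u$. So
\[
 \phi(z)-uz'=(uw+\alpha_i\sigma(z_1)-uz_1',\,0,\,0)
\]
has first coordinate congruent to $uw$ modulo $u^2$. By Nakayama's lemma again,
$L_i$ contains $uW[[u]]\oplus0\oplus0$. Hence $L=\Lambda$.

Consequently, models correspond to the families of subspaces of
$\Lambda_i'/\Lambda_i=W\oplus W$ that are stable under the induced operators. By
\eqref{psi}, the maps $\psi_r$ with $r<p-1$ induce zero, and
\[
 \phi(w,w')=(\alpha_iw,0),\qquad
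 \psi_{p-1}(w,w')=(\alpha_i^{-1}\beta_i^{-1}w',\ \beta_i^{-1}w').
\]
A suitable power of $\phi$ is the projection to the first summand. So a stable
family has the form $U_i'\oplus U_i$, and stability means
\[
 \alpha_iU'_{i-1}=U_i',\qquad \beta_iU_{i-1}=U_i,\qquad
 \alpha_i^{-1}U_{i-1}\subset U'_{i-1}.
\]
Equivalently, $(U_i,U_i')$ is independent of $i$ and is a point of
$\mathscr P(\alpha,\beta)$. Taking the preimage of $U'\oplus U$ in $\Lambda'$ makes
sense over any $\F$-algebra, and defines a monomorphism
$\mathscr P(\alpha,\beta)\to\X(M)$. It is proper, hence a closed immersion, and we
have seen that it is surjective.
\end{proof}

\begin{prop}\label{universal}
\begin{enumerate}
\item Let $\mathcal Y$ be a reduced projective scheme over $\F$. After enlarging
$\F$, there are $W,\alpha,\beta$ such that $\mathcal Y$ is open and closed in
$\mathscr P(\alpha,\beta)_{\mathrm{red}}$.
\item After enlarging $\F$, there are $\alpha,\beta\in GL_6(\F)$ such that
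$\mathscr P(\alpha,\beta)$ is not of Tate type.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We first recall the construction of \cite{Rei,Hil}. Using a Veronese
embedding, write $\mathcal Y$ as an intersection of quadrics in the space of lines
of a vector space $A$. Let $C\subset A\otimes A$ be the space of symmetric tensors
killed by these quadrics. Let $\gamma_1,\dots,\gamma_r$ be the following operators
on $C\oplus A$: the projection onto $A$, and the contractions $C\to A$ with the
coordinate forms of $A$.

The subspaces stable under all $\gamma_l$ are the $C'\oplus A'$ with
$C'\subset A'\otimes A'$. Those with $\dim C'=\dim A'=1$ form an open and closed
subscheme of the scheme of stable subspaces. Its reduction is the image of
$\mathcal Y$ under the closed immersion $[v]\mapsto([v\otimes v],[v])$.

Now put $W=(C\oplus A)^{r+2}$. Let $\alpha$ act on the summands by distinct
non-zero scalars. Let $\beta$ be the block matrix with the identity in the
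positions $(l,l\pm1)$, with $\gamma_l$ in position $(l,l+2)$ for $1\le l\le r$, and
with a scalar on the diagonal chosen to make $\beta$ invertible. All other blocks
are zero.

An $\alpha$-stable subspace is a direct sum of subspaces of the summands. It is
$\beta$-stable if and only if these subspaces coincide and are stable under all
$\gamma_l$. The subspaces stable under both $\alpha$ and $\beta$ form the open and
closed locus $\dim U=\dim U'$ of $\mathscr P(\alpha,\beta)$. This proves (1).

(2) Let $W=W_1\oplus W_2\oplus W_3$ with $\dim W_j=2$, and let
$(\pi_1,\pi_2)\colon W\to\F^3\oplus\F^3$ be an isomorphism. Let $\beta$ act by
distinct non-zero scalars on the $W_j$, and let $\alpha$ act by distinct non-zero
scalars on the two copies of $\F^3$. Let $H_\lambda\subset\prod_j\mathbb P(W_j)$ be
the locus of triples of lines whose images under $\pi_\lambda$ do not span $\F^3$.
We require the following.
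\begin{enumerate}
\item[(i)] For $\lambda=1,2$, the spaces $\pi_\lambda W_j$ are the three coordinate
planes for some basis of $\F^3$.
\item[(ii)] The scheme $H_1\cap H_2$ is a smooth, geometrically connected curve.
\end{enumerate}
Condition (i) holds for general $\pi_\lambda$. Under (i), the locus $H_\lambda$ has
the equation $a_1a_2a_3+b_1b_2b_3=0$ in suitable coordinates $(a_j:b_j)$, so it has
$q^2+4q+1$ points. A general pencil of $2\times2$ matrices is diagonalizable, so
the orbit of this equation under $GL_2^3$ is dense among trilinear forms. By
Bertini's theorem, (ii) therefore also holds for general $(\pi_1,\pi_2)$. So both
conditions can be met after enlarging $\F$. By adjunction, $H_1\cap H_2$ has genus
one.

A $\beta$-stable subspace is a sum $U=U_1\oplus U_2\oplus U_3$ with
$U_j\subset W_j$. It lies in
\[
 \prod_{\lambda=1}^2g(3-\dim\pi_\lambda U)
\]
subspaces stable under $\alpha$, where $g(a)$ is the number of subspaces of
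$\F_q^a$.

Suppose that some $U_j$ is $0$ or $W_j$. By (i), $\dim\pi_\lambda U$ then depends
only on the dimensions of the $U_j$ and on which lines among the $U_j$ map to which
coordinate axes. These $U$ contribute a polynomial in $q$.

If all the $U_j$ are lines, then $\dim\pi_\lambda U$ is $2$ on $H_\lambda$ and $3$
elsewhere. Since $g(0)=1$ and $g(1)=2$, these $U$ contribute
\[
 (q+1)^3+2(q^2+4q+1)+|(H_1\cap H_2)(\F_q)| .
\]
Thus $|\mathscr P(\alpha,\beta)(\F_q)|$ differs from the number of points of a curve
of genus one by a polynomial in $q$. Over every finite extension $\F'$ of $\F$, the
zeta function has a zero of absolute value $|\F'|^{-1/2}$. So
$\mathscr P(\alpha,\beta)$ is not of Tate type.
\end{proof}

\section{Main theorem}

We collect the results, with $\kappa=\fl{d^2/4}$ and $\tau=\fl{d^2/3}$ as before.

\begin{thm}
\begin{enumerate}
\item The scheme $\GR$ is of Tate type if $V_{\F}$ is tamely ramified or if
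$e\le p-1$.
\item If $e\ge p$, this fails for some $V_{\F}$ of dimension $18$. In this case,
every reduced projective scheme over a finite field of characteristic $p$ is, after
a finite extension of that field, open and closed in some $(\GR)_{\mathrm{red}}$.
\item Let $n=1$. Then $D(K,d)=\kappa(e_0-1)+\tau$ if $e_0\ge1$ and
$e_1\in\{p-3,p-2\}$. Otherwise $D(K,d)=\kappa\fl{(e+2)/(p+1)}$.
\item Let $n\ge2$. Then
\[
 \kappa D(K,2)\le D(K,d)\le\frac{\kappa ne}{p+1}.
\]
If $e_1\le p-2$, then $D(K,d)\le\kappa(ne_0+1)$. If $e_1\le p-4$, or if $e_1=p-3$
and $n\ge3$, then $D(K,d)=\kappa ne_0$.
\end{enumerate}
The value $\dim\GR=0$ occurs for all $K$ and $d$.
\end{thm}

\begin{proof}
We pass to $\phi$-modules by Proposition \ref{kisin}. Part (1) is Proposition
\ref{tame}(1) together with Proposition \ref{wild}(2). Part (2) follows from
Propositions \ref{realize} and \ref{universal}. The lower bounds in (3) and (4), and
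the last assertion, are Proposition \ref{lower}. The upper bounds in (4) follow from
Propositions \ref{tame}(3) and \ref{wild}(1).

For the upper bound in (3), put $m=\fl{(e+2)/(p+1)}$. If $m=0$, then $e<p-1$ and the
model is unique. If $m\ge1$, then $e\le(p+1)(m+1)-3$, so Propositions \ref{tame}(2)
and \ref{wild}(1) apply with $\epsilon=1$. They apply with $\epsilon=0$ unless
$e_0=m$ and $e_1\in\{p-3,p-2\}$.
\end{proof}

\begin{rem}
In the cases left open in \textup{(4)}, the lower bound need not be the true value.
Let $n=2$ and $e=p$. Take $M_0=M_1=\F((u))^d$, with $\phi=\sigma$ on $M_0$ and
$\phi=u\sigma$ on $M_1$. For subspaces $U_0\subset U_1\subset\F^d$, the lattices
$U_i+u\F[[u]]^d$ form a model. Hence $D(K,d)\ge\tau$. For $d\ge3$ this exceeds
$\kappa D(K,2)=\kappa$, and for $p=d=3$ it equals the upper bound
$\kappa ne/(p+1)$.
\end{rem}

\begin{thebibliography}{Mac}

\bibitem[Car]{Car}
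X.~Caruso,
\emph{Estimation des dimensions de certaines vari\'et\'es de Kisin},
arXiv:1005.2394.

\bibitem[CN]{CN}
M.~Chen and S.~Nie,
\emph{Connectedness of Kisin varieties associated to absolutely irreducible
Galois representations}, arXiv:2007.06861.

\bibitem[GP]{GP}
M.~Geck and G.~Pfeiffer,
\emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras},
Oxford University Press, 2000.

\bibitem[Hel]{Hel}
E.~Hellmann,
\emph{On the structure of some moduli spaces of finite flat group schemes},
arXiv:0810.5277.

\bibitem[Hil]{Hil}
L.~Hille,
\emph{Moduli of representations, quiver Grassmannians, and Hilbert schemes},
arXiv:1505.06008.

\bibitem[Ima]{Ima}
N.~Imai,
\emph{Ramification and moduli spaces of finite flat models},
Ann. Inst. Fourier \textbf{61} (2011), 1943--1975.

\bibitem[IM]{IM}
N.~Iwahori and H.~Matsumoto,
\emph{On some Bruhat decomposition and the structure of the Hecke rings of
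$p$-adic Chevalley groups},
Publ. Math. IH\'ES \textbf{25} (1965), 5--48.

\bibitem[Kis]{Kis}
M.~Kisin,
\emph{Moduli of finite flat group schemes, and modularity},
Ann. of Math. (2) \textbf{170} (2009), 1085--1180.

\bibitem[Mac]{Mac}
I.~G.~Macdonald,
\emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem[Ray]{Ray}
M.~Raynaud,
\emph{Sch\'emas en groupes de type $(p,\dots,p)$},
Bull. Soc. Math. France \textbf{102} (1974), 241--280.

\bibitem[Rei]{Rei}
M.~Reineke,
\emph{Every projective variety is a quiver Grassmannian},
arXiv:1204.5730.

\bibitem[Rin]{Rin}
C.~M.~Ringel,
\emph{Quiver Grassmannians for wild acyclic quivers},
arXiv:1703.08782.

\end{thebibliography}

\end{document}
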